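\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\bk}{\bar k}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Large deviations of reaction fluxes in infinite networks}
\author{Claude}
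\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reacting particles with countably many species and reactions. Under a growth condition on the rates, we give a necessary and sufficient condition for the reaction fluxes to satisfy a dynamic large-deviation principle with the entropic rate functional. The condition holds whenever each reaction consumes at most one heavy molecule, which recovers the theorem of Patterson and Renger for finite networks under weaker assumptions. It also gives a sharp threshold for coagulation and fragmentation. Finally, we construct a bimolecular mass-action network that satisfies no large-deviation principle at all.
\end{abstract}

\section{Introduction}

Dynamic large deviations tie a stochastic particle model to its thermodynamics. Away from detailed balance this link is best expressed through fluxes, for which the rate functional is an explicit relative entropy. Patterson and Renger~\cite{PR18} proved this for chemical reaction networks with finitely many species and reactions.

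Models of polymerisation, coagulation and fragmentation have infinitely many species. Reactions between very heavy molecules may then be too few to be seen in the limit, and yet be needed to keep the visible reactions going. The relative entropy does not charge for them. In this work we estimate their cost from both sides, and determine exactly when it vanishes.

\paragraph{Reacting particle system.}
Let $\sY$ and $\sR$ be sets of species and reactions, each finite or countably infinite. Species $y$ has mass $m_y$. Reaction $r$ changes the numbers of molecules by $\gamma^r\in\mathbb Z^\sY$, and we say that it \emph{consumes} the molecules in the negative part $(\gamma^r)^-$. In a volume $V\in\NN$, the state $X^V=(C^V,M^V)$ consists of the concentration and the total mass $M^V=m\cdot C^V$. Reaction $r$ occurs with propensity $k^{V,r}(X^V)$, where $V^{-1}k^{V,r}\to\bk^r$. The mass is recorded separately because a limit state $x=(c,M)$ only satisfies $m\cdot c\le M$.

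The main example is mass-action kinetics, $\bk^r(x)=\kappa_r\prod_yc_y^{\alpha^r_y}$, where $\alpha^r$ lists the reactants. For instance, the coagulation--fragmentation network has $\sY=\NN$, $m_i=i$ and reactions
\begin{equation}\label{eq:CF}
(i)+(j)\xrightarrow{K_{ij}}(i+j),\qquad (i+j)\xrightarrow{F_{ij}}(i)+(j),\qquad i\le j.
\end{equation}

\paragraph{Reaction fluxes.}
Let $VW^V_r(t)$ be the number of reactions $r$ during $(0,t]$, and set $\Gamma u:=\sum_ru_r(\gamma^r,m\cdot\gamma^r)$. The pair $\omega^V=(X^V,W^V)$ takes values in the space $\Omega$ of paths $\omega=(x,w)$ on $[0,T]$ with non-decreasing flux $w$ that obey the continuity equation $x(t)=x(0)+\Gamma w(t)$. If $X^V(0)$ has rate function $\I_0$, the \emph{entropic rate functional} is
\begin{equation}\label{eq:I}
\I(\omega):=\I_0(x(0))+\J(\omega),\qquad \J(\omega):=\sum_{r\in\sR}\int_0^Ts\big(\dot w_r(t)\mid\bk^r(x(t))\big)\,\dd t .
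\end{equation}
Here $s(j\mid k)=j\log(j/k)-j+k$, with $s(0\mid k)=k$ and $s(j\mid0)=\infty$ for $j>0$. We put $\J=\infty$ unless every $w_r$ is absolutely continuous.

\paragraph{Large deviations.}
For finite networks, flux large deviations with rate $\I$ are the content of \cite[Th.~1.1]{PR18}; see \cite{DRW16,ADE18,AAPR22} for concentrations and deterministic initial data. Countable networks were treated under a weak reversibility condition in \cite{PR16}. For collision and coagulation models, upper bounds and lower bounds for restricted classes of paths are found in \cite{Leo95,Sun21,Hey21,SS26}, and a principle conditioned on the absence of large particles in \cite{AKLP24}. Heydecker~\cite{Hey21} showed for Kac's model that the entropic functional can be wrong, because energy concentrates in few particles. A corrected functional that keeps track of the total energy appears in \cite{BBBC24}; our coordinate $M$ plays the same role. As far as we know, none of these works characterises the networks for which \eqref{eq:I} is the true rate.

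To state our result, fix a reference state $\hat x$ in which all species are present, and define the weights and the weighted activity
\[
\ell_r:=\max\{1,-\log\bk^r(\hat x)\},\qquad \A(\omega):=\sum_r\ell_rw_r(T).
\]
Call a path \emph{finite} if it involves finitely many species and reactions and has $M=m\cdot c$. The \emph{defect} of a path is the additional activity needed to approximate it uniformly by finite paths:
\begin{equation}\label{eq:D}
\D(\omega):=\bar\A(\omega)-\A(\omega)\ge0,\qquad \bar\A(\omega):=\lim_{\rho\downarrow0}\,\inf\{\A(\omega'):\omega'\text{ finite},\ d(\omega,\omega')<\rho\},
\end{equation}
with $\D(\omega):=\infty$ if $\A(\omega)=\infty$. This is the value of a linear programme. Proposition~\ref{prop:dual} gives its dual, in terms of almost conserved quantities that flow in from infinity.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:rates} and~\ref{ass:init} hold, with exponent $\eps\in(0,1]$, and equip $\Omega$ with the uniform topology.
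\begin{enumerate}[(i)]
\item For every measurable $E\subset\Omega$,
\[
-\inf_{E^\circ}(\I+\D)\le\liminf_{V\to\infty}\frac1V\log\PP(\omega^V\in E)\le\limsup_{V\to\infty}\frac1V\log\PP(\omega^V\in E)\le-\inf_{\overline E}(\I+\eps\D).
\]
\item The process $\omega^V$ satisfies a large-deviation principle with rate functional $\I$ if and only if
\begin{equation}\label{eq:crit}
\D(\omega)=0\quad\text{for every continuous }\omega\in\Omega\text{ with }\A(\omega)<\infty.
\end{equation}
In that case $\I$ is good.
\item If $\eps=1$, then $\omega^V$ satisfies a large-deviation principle with good rate functional $\I+\D$.
\end{enumerate}
\end{theorem}

The assumptions are listed in Section~\ref{subsec:ass}. In cases (ii) and (iii), the large deviations of $X^V$ follow by contraction.

Condition~\eqref{eq:crit} sees the rates only through $\ell$. By Scheff\'e's lemma, $\D(\omega)=0$ means that the approximating fluxes at time $T$ converge in the $\ell$-weighted norm. Hence \eqref{eq:crit} is unchanged if $\ell$ is replaced by any comparable weight.

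One would like a large-deviation principle, with some rate functional, for every network. This is true with one heavy reactant, and false with two.

\begin{theorem}\label{th:dich}
\begin{enumerate}[(i)]
\item Let Assumptions~\ref{ass:rates} and~\ref{ass:init} hold. Suppose there is a constant $C$ such that the molecules consumed by any reaction $r$, with a heaviest one left out, have total mass at most $C\ell_r$. Then \eqref{eq:crit} holds.
\item There is a bimolecular, mass-conserving mass-action network with all rate constants equal to one, and with Poisson initial data, that satisfies Assumptions~\ref{ass:rates} and~\ref{ass:init}, but for which neither $\omega^V$ nor $X^V$ satisfies a large-deviation principle at speed $V$ with any rate functional.
\end{enumerate}
\end{theorem}

Part (i) covers every network in which each reaction has at most one reactant outside a fixed finite set. In particular it covers finite networks.

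\begin{corollary}\label{cor:finite}
Let $\sY$ and $\sR$ be finite. Then Assumptions~\ref{ass:rates} and~\ref{ass:init} imply the large-deviation principle with good rate functional $\I$, in the uniform topology. This contains \cite[Th.~1.1]{PR18}.
\end{corollary}

Compared with \cite{PR18}, the rates need not be differentiable, monotone, super-homogeneous or bounded on stoichiometric simplices, and $\I_0$ need not be convex.

As a further application, call the coefficients in \eqref{eq:CF} \emph{subcritical} if $K_{ij}\le C(ij)^\lambda$ and $\sum_{i+j=n}F_{ij}\le Cn^\lambda$ for some $C$ and some $\lambda\in[0,1)$.

\begin{theorem}\label{th:CF}
Let $f:\NN\to[1,\infty)$ be non-decreasing, and let Assumption~\ref{ass:init} hold. The mass-action network \eqref{eq:CF} satisfies the large-deviation principle with rate $\I$ for all subcritical coefficients with $K_{ij},F_{ij}\ge\e^{-f(i+j)}$ if and only if
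\[
\sum_{n\ge1}\frac1{nf(n)}=\infty .
\]
\end{theorem}

Thus polynomial lower bounds on the coefficients suffice, whereas $f(n)\sim\log n\,(\log\log n)^2$ does not. Our growth condition excludes critical kernels such as $i+j$ and $ij$, and we do not treat a continuum of species.

\paragraph{Initial conditions.}
As in \cite{PR18}, the initial state is random and its rate function is continuous. In an infinite network continuity refers to the pair $(c,M)$. Appendix~\ref{app} shows that Poisson initial data have this property. Deterministic initial data are not considered.

\paragraph{Strategy and overview.}
Section~\ref{sec:setting} fixes the topology and the assumptions. Section~\ref{sec:rate} analyses $\J$ and $\D$. Its main point is that every path can be approximated by regular finite paths at an extra cost of at most $\D$. We borrow from \cite{PR18} the idea of adding a small background concentration. Section~\ref{sec:ldp} proves Theorem~\ref{th:main}. The key observation for the upper bound is that microscopic trajectories are themselves finite paths, so they have to pay the defect. Section~\ref{sec:networks} proves Theorems~\ref{th:dich} and~\ref{th:CF}.

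\section{Setting}\label{sec:setting}

We describe the path space, state the assumptions, and record the exponential estimate used in all upper bounds. Constants $C$ may change from line to line.

\subsection{The uniform topology}

We write $|\cdot|$ for the sum of the absolute values of the coordinates, and $e_y,e_r$ for unit vectors. Throughout, $m\ge1$, the sets $\sY_n:=\{y:m_y\le n\}$ are finite, and
\[
\|\Gamma\|:=\sup_r\big(|\gamma^r|+|m\cdot\gamma^r|\big)<\infty .
\]
A state $(c,M)$ is \emph{finite} if $c\ge0$ is finitely supported and $M=m\cdot c$. Let $\X$ be the closure of the set of finite states in the norm $|c|+|M|$. If $\sY$ is finite, all states in $\X$ are finite. Otherwise $\X=\{c\ge0,\ m\cdot c\le M\}$, since the missing mass can be placed on one very heavy species. The set $\X$ is a convex cone. The sets $\X_L:=\X\cap\{M\le L\}$ are compact, because $\sum_{m_y>n}c_y\le L/n$ on $\X_L$.

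The space $\Omega$ consists of the c\`adl\`ag paths $(x,w)$ with $x(t)\in\X$, $w(0)=0$, $|w(T)|<\infty$, each $w_r$ non-decreasing, and $x=x(0)+\Gamma w$. It carries the metric
\[
d(\omega,\omega'):=\sup_{t\le T}\big(|x(t)-x'(t)|+|w(t)-w'(t)|\big),
\]
with open balls $B_\rho(\omega)$. Measurability refers to the $\sigma$-algebra generated by the time evaluations, which contains all balls. A reaction $r$ is \emph{active} in $\omega$ if $w_r(T)>0$. A path is finite precisely if $x(0)$ is finite and finitely many reactions are active.

For $h=T/N$, let $\omega_h\in\Omega$ be the linear interpolation of $\omega$ on the grid of mesh $h$. Both $\A$ and $\bar\A$ are lower semicontinuous, and $\bar\A\ge\A$ by Fatou's lemma.

\subsection{The assumptions}\label{subsec:ass}

The process $X^V$ lives on a set $\X^V$ of finite states. In particular, $k^{V,r}(x)>0$ implies $x+V^{-1}\Gamma e_r\in\X^V$.

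\begin{assumption}[Reaction rates]\label{ass:rates}
The rates $\bk^r:\X\to[0,\infty)$ are continuous. The reference state $\hat x=(\hat c,m\cdot\hat c)\in\X$ has $\hat c_y>0$ for all $y$ and $\bk^r(\hat x)>0$ for all $r$. There is an $\eps\in(0,1]$ such that, for every $L$:
\begin{enumerate}[(i)]
\item for each $r$, $\sup_{\X^V\cap\X_L}|V^{-1}k^{V,r}-\bk^r|\to0$ as $V\to\infty$;
\item there is a $C_L$ with $\bk^r(x)\le C_L\bk^r(x+z)$ for all $r$ and all $x,z\in\X_L$;
\item $\inf_r\bk^r(\delta\hat x)/\bk^r(\hat x)>0$ for each $\delta\in(0,1]$;
\item for each $a<\eps$, the sum $\sum_r\e^{a\ell_r}\bk^r$ is bounded on $\X_L$, and $\sum_r\e^{a\ell_r}V^{-1}k^{V,r}$ is bounded on $\X^V\cap\X_L$, uniformly for large $V$;
\item the process does not explode, and
\[
\lim_{L'\to\infty}\limsup_{V\to\infty}\sup_{x\in\X^V\cap\X_L}\frac1V\log\PP\Big(\sup_{t\le T}M^V(t)>L'\Bigm|X^V(0)=x\Big)=-\infty.
\]
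\end{enumerate}
\end{assumption}

\begin{assumption}[Initial condition]\label{ass:init}
The laws $\mu^V$ of $X^V(0)$ are exponentially tight, and satisfy a large-deviation principle in $\X$ with a finite and continuous rate function $\I_0$.
\end{assumption}

Since $\sum_r\e^{-\ell_r}\le\sum_r\bk^r(\hat x)<\infty$, the sets $\sR_p:=\{r:\ell_r\le p\}$ are finite. Applying (iv) with an exponent between $a$ and $\eps$ shows that
\begin{equation}\label{eq:tails}
\text{the tails over }r\notin\sR_p\text{ of both sums in (iv) vanish uniformly as }p\to\infty.
\end{equation}
Hence the total rate $\sum_r\bk^r$ is continuous, and (i) also holds for the total rates. By (ii)--(iv), for each $\delta\in(0,1]$ and $L$ there is a $C$ with
\begin{equation}\label{eq:logk}
|\log\bk^r(x+\delta\hat x)|\le\ell_r+C\qquad\text{for all }r\in\sR,\ x\in\X_L.
\end{equation}

For mass-action kinetics, $\X^V$ consists of the finite states with integer $Vc$, and
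\[
k^{V,r}=\kappa_rV^{1-|\alpha^r|}\prod_y\frac{(Vc_y)!}{(Vc_y-\alpha^r_y)!}\le V\bk^r,
\]
with the value zero if a reactant is missing. If $\sup_r|\alpha^r|<\infty$, then (i)--(iii) are automatic. If also $\sup_r\bk^r(\hat x)<\infty$, then (iv) follows from
\begin{equation}\label{eq:MA}
\sup_{x\in\X_L}\sum_r\bk^r(x)\,\bk^r(\hat x)^{-a}<\infty\qquad\text{for }0\le a<\eps.
\end{equation}
When mass is conserved, (v) follows from the boundedness of the total rate on $\X_L$. One may take $\eps=1$ if, for instance, $\hat c_y=m_y^{-q}$ has finite mass and $\sum_r\kappa_r^\eta(1+m\cdot\alpha^r)^p<\infty$ for all $\eta,p>0$.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The first claim is a case of Theorems~\ref{th:main}(ii) and~\ref{th:dich}(i). In the setting of \cite{PR18} take $m\equiv1$ and $\hat c\equiv1$. As there, we discard reactions whose rate vanishes identically. The monotonicity and super-homogeneity assumed there give $\bk^r(\hat x)>0$, (ii) and (iii). Conditions (i) and (iv) follow from the assumed convergence and continuity. Boundedness of the rates on stoichiometric simplices gives (v), by comparison with a Poisson process.

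Finally, on $\Omega$ uniform convergence implies a bound on the variations, and hence convergence in the hybrid topology of \cite{PR18}. The contraction principle therefore gives the statement proved there.
\end{proof}

\subsection{The exponential estimate}

Let $\zeta=(\zeta_r(t))$ be predictable, and such that $\sum_rk^{V,r}\e^{\zeta_r}$ is bounded as long as $X^V\in\X_L$. Put
\[
G^V(\zeta):=\sum_r\int_0^T\zeta_r\,\dd W^V_r-\sum_r\int_0^TV^{-1}k^{V,r}(X^V(t))\big(\e^{\zeta_r(t)}-1\big)\,\dd t.
\]
The corresponding exponential process, stopped on leaving $\X_L$, is a non-negative local martingale \cite[Ch.~VI]{Bre81}. Hence
\begin{equation}\label{eq:mart}
\EE\Big[\one_{\{\sup_tM^V(t)\le L\}}\,\e^{VG^V(\zeta)}\Bigm|X^V(0)\Big]\le1.
\end{equation}

\section{Analysis of the rate functional}\label{sec:rate}

This section is deterministic. The standard variational formula for the relative entropy of the measures $\dd w_r$ and $\bk^r(x(t))\,\dd t$ reads (compare \cite[Prop.~3.5]{PR18})
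\begin{equation}\label{eq:Jdual}
\J(\omega)=\sup_\zeta G(\omega,\zeta),\qquad G(\omega,\zeta):=\sum_r\Big(\int_0^T\zeta_r\,\dd w_r-\int_0^T\bk^r(x(t))\big(\e^{\zeta_r(t)}-1\big)\,\dd t\Big).
\end{equation}
The supremum is over left-continuous step functions with finitely many non-zero components. Each $G(\cdot,\zeta)$ is continuous on $\Omega$.

\subsection{Characterisation of the domain and the defect}

\begin{lemma}\label{lem:domain}
If $\J(\omega)<\infty$, then $\omega$ is continuous and $\A(\omega)<\infty$.
\end{lemma}
\begin{proof}
Each $w_r$ is continuous and $|w(T)|<\infty$, so $\omega$ is continuous. For $0<a<\eps$ we have $a\ell_rj\le s(j\mid k)+k\e^{a\ell_r}$. Integrate, sum over $r$, and use Assumption~\ref{ass:rates}(iv).
\end{proof}

A \emph{price system} consists of $N\in\NN$, $\theta\in\RR$ and functions $\varphi^1\ge\dots\ge\varphi^N\ge0$ on $\sY$ with
\[
\sup_y(\varphi^1_y-\theta m_y)<\infty,\qquad\sup_{n,r}(\varphi^n\cdot\gamma^r-\ell_r)<\infty.
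\]
So, up to a constant, no reaction creates more value than its weight. With $u^n:=w(nT/N)-w((n-1)T/N)$, the \emph{deficit} of a path with $\A(\omega)<\infty$ is
\[
\Delta(\omega,\varphi,\theta):=-\sum_{n=1}^N\sum_r(\varphi^n\cdot\gamma^r)\,u^n_r-\varphi^1\cdot c(0)-\theta\big(M(0)-m\cdot c(0)\big)\in(-\infty,\infty].
\]
It is the value consumed by the visible reactions, minus the value of the visible and hidden initial stock.

\begin{proposition}\label{prop:dual}
If $\omega$ is continuous and $\A(\omega)<\infty$, then $\D(\omega)=\sup\Delta(\omega,\varphi,\theta)$, where the supremum is over all price systems.
\end{proposition}
\begin{proof}
Take a price system, and write $c^n=c(nT/N)$ and $\varphi^{N+1}=0$. Along any finite path, summation by parts gives $-\Delta=\sum_{n\ge1}(\varphi^n-\varphi^{n+1})\cdot c^n\ge0$. Consequently every finite path satisfies
\begin{equation}\label{eq:lin}
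\sum_n\zeta^n\cdot u^n-\psi\cdot c(0)-\theta M(0)\le\A,
\end{equation}
provided that
\begin{equation}\label{eq:dom}
\zeta^n_r\le\ell_r-\varphi^n\cdot\gamma^r\qquad\text{and}\qquad\psi\ge\varphi^1-\theta m.
\end{equation}
Choose $\zeta^n_r=(\ell_r-\varphi^n\cdot\gamma^r)\wedge p$ and $\psi=(\varphi^1-\theta m)\vee(-p)$. These are bounded, so the left-hand side of \eqref{eq:lin} is continuous on $\Omega$, and its value at $\omega$ is at most $\bar\A(\omega)$. As $p\to\infty$, monotone convergence gives $\A+\Delta\le\bar\A$ at $\omega$.

For the converse fix $N$. The data $(x(0),u^1,\dots,u^N)$ of finite paths form a convex cone in a space of summable sequences, and $\A$ is linear and non-negative on this cone. Let $\bar\A_N$ be the lower semicontinuous envelope of the function that equals $\A$ on the cone and $\infty$ elsewhere. Linear interpolation shows that $\bar\A(\omega_{T/N})$ is at most the value of $\bar\A_N$ at the data of $\omega$. Moreover $\bar\A(\omega)\le\liminf_N\bar\A(\omega_{T/N})$.

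By the Hahn--Banach theorem, $\bar\A_N$ is the supremum of the linear forms in \eqref{eq:lin}, over all bounded $(\zeta,\psi,\theta)$ for which \eqref{eq:lin} holds on the cone. It suffices to find, for each such triple, a price system that obeys \eqref{eq:dom}. Indeed, the value of the form at $\omega$ is then at most $\A+\Delta$.

Restrict to finitely many reactions, and to a finite set of species that contains all species they change. The cone is then the polyhedron given by $c^0\ge0$, $u^n\ge0$ and $c^n\ge0$. By Farkas' lemma there are vectors $\lambda^n\ge0$ such that
\[
\sum_{n\ge1}(\ell-\zeta^n)\cdot u^n+(\psi+\theta m)\cdot c^0-\sum_{n\ge1}\lambda^n\cdot c^n
\]
has non-negative coefficients as a linear form in $(c^0,u^1,\dots,u^N)$. With $\varphi^n:=\sum_{l\ge n}\lambda^l$, this is \eqref{eq:dom} for the chosen species and reactions. Now let these exhaust $\sY$ and $\sR$. Since $0\le\varphi^n\le\psi+\theta m$, a subsequence converges pointwise, and the limit is the required price system.
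\end{proof}

\subsection{Approximation by regular curves}

A path is \emph{regular} if it is finite and piecewise linear, and $\bk^r(x(t))>0$ for all $t$ and all active $r$. For $\delta\in(0,1]$ write $\omega^\delta:=(x+\delta\hat x,w)$, and let $\omega^\delta_h$ be its interpolation. Neither operation changes $\A$.

\begin{lemma}[Approximation I]\label{lem:I}
If $\J(\omega)<\infty$, then $\limsup_{\delta\to0}\J(\omega^\delta)\le\J(\omega)$.
\end{lemma}
\begin{proof}
Almost everywhere on $\{\dot w_r>0\}$ we have $\bk^r(x)>0$. Therefore
\[
\J(\omega^\delta)=\J(\omega)+\sum_r\int_0^T\log\frac{\bk^r(x)}{\bk^r(x+\delta\hat x)}\,\dd w_r+\int_0^T\sum_r\big(\bk^r(x+\delta\hat x)-\bk^r(x)\big)\,\dd t.
\]
The logarithm tends to zero $\dd w_r$-almost everywhere. By Assumption~\ref{ass:rates}(ii) it is bounded above, uniformly in $r$, $t$ and $\delta$. As $|w(T)|<\infty$, dominated convergence applies to its positive part. The last term vanishes in the limit by continuity of the total rate.
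\end{proof}

\begin{lemma}[Approximation II]\label{lem:II}
Let $\omega$ be continuous with $\A(\omega)<\infty$, and fix $\delta$. Then $\J(\omega^\delta_h)<\infty$ for every $h$, and $\limsup_{h\to0}\J(\omega^\delta_h)\le\J(\omega^\delta)$.
\end{lemma}
\begin{proof}
We may write
\begin{multline*}
\J(\omega^\delta_h)=\sum_r\int_0^Ts(\dot w_{h,r}\mid\e^{-\ell_r})\,\dd t-\sum_r\int_0^T\big(\ell_r+\log\bk^r(x_h+\delta\hat x)\big)\,\dd w_{h,r}\\
+\int_0^T\sum_r\big(\bk^r(x_h+\delta\hat x)-\e^{-\ell_r}\big)\,\dd t.
\end{multline*}
The first sum is finite, since $\dot w_{h,r}\le|w(T)|/h$ and $\A(\omega)<\infty$. By \eqref{eq:logk}, the $r$-th term of the second sum is at most $(2\ell_r+C)w_r(T)$ in absolute value, uniformly in $h$. Hence $\J(\omega_h^\delta)<\infty$.

If $\J(\omega^\delta)<\infty$, it has the same decomposition. By Jensen's inequality, interpolation does not increase the first sum. As $h\to0$ we have $x_h\to x$ uniformly and $\dd w_{h,r}\to\dd w_r$ weakly. So the second sum converges, by dominated convergence in $r$. The third term converges by continuity of the total rate.
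\end{proof}

\begin{lemma}[Approximation III]\label{lem:III}
Let $\omega$ be continuous with $\bar\A(\omega)<\infty$, and fix $\delta$ and $h$. There are regular paths $\omega^n\to\omega^\delta_h$ with $\limsup_n\J(\omega^n)\le\J(\omega^\delta_h)+\D(\omega)$.
\end{lemma}
\begin{proof}
Take finite paths $\tilde\omega^n\to\omega$ with $\A(\tilde\omega^n)\to\bar\A(\omega)$. By continuity of the rates, there are finite states $\hat x^n\to\hat x$ with $\bk^r(\delta\hat x^n)\ge\frac12\bk^r(\delta\hat x)$ for the finitely many $r$ that are active in $\tilde\omega^n$. Put
\[
\omega^n=(x^n,w^n):=(\tilde x^n_h+\delta\hat x^n,\tilde w^n_h).
\]
Then $\omega^n\to\omega^\delta_h$, and all $x^n$ stay in one set $\X_L$.

By Assumption~\ref{ass:rates}(ii) and (iii), $\bk^r(x^n(t))\ge\e^{-\ell_r-C}$ for active $r$, with $C$ independent of $n$, $r$ and $t$. In particular $\omega^n$ is regular. The speeds $\dot w^n_r\le|w^n(T)|/h$ are uniformly bounded as well. Hence, for all $r$,
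\[
s\big(\dot w^n_r\mid\bk^r(x^n)\big)\le(\ell_r+C)\,\dot w^n_r+\bk^r(x^n).
\]
We use this for $r\notin\sR_p$. For $r\in\sR_p$ the terms of $\J(\omega^n)$ converge to those of $\J(\omega^\delta_h)$, because speeds and rates converge uniformly and the limiting rates are bounded away from zero. Thus
\[
\limsup_n\J(\omega^n)\le\J(\omega^\delta_h)+\bar\A(\omega)-\sum_{r\in\sR_p}\ell_rw_r(T)+C\sum_{r\notin\sR_p}w_r(T)+T\sup_{\X_L}\sum_{r\notin\sR_p}\bk^r.
\]
Let $p\to\infty$ and use \eqref{eq:tails}.
\end{proof}

We let $n\to\infty$, then $h\to0$, then $\delta\to0$. Lemma~\ref{lem:domain}, the continuity of $\I_0$ and a diagonal argument give the following.

\begin{corollary}\label{cor:approx}
If $\I(\omega)+\D(\omega)<\infty$, there are regular paths $\omega^n\to\omega$ with $\limsup_n\I(\omega^n)\le\I(\omega)+\D(\omega)$.
\end{corollary}

\section{Large deviations}\label{sec:ldp}

We prove exponential tightness, the lower bound and the upper bound, in that order, and then complete the proof of Theorem~\ref{th:main}.

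\subsection{Exponential tightness}

\begin{lemma}\label{lem:tight}
For every $p>0$ there is a compact set $\sK\subset\Omega$ such that, for all $\rho>0$,
\[
\limsup_{V\to\infty}\frac1V\log\PP\big(d(\omega^V,\sK)>\rho\big)\le-p.
\]
\end{lemma}
\begin{proof}
By Assumptions~\ref{ass:rates}(v) and~\ref{ass:init}, there is an $L$ such that the complement of $E_L:=\{\sup_tM^V\le L\}$ has probability at most $\e^{-Vp}$ for large $V$. Fix $a\in(0,\eps)$. We apply \eqref{eq:mart} first with $\zeta_r=a\ell_r$, and then with $\zeta_r=\theta\one_{(t,t+h]}$. This gives
\begin{align*}
\PP\big(E_L,\ \A(\omega^V)>L'\big)&\le\e^{V(CT-aL')},\\
\PP\big(E_L,\ |W^V(t+h)-W^V(t)|>1/i\big)&\le\e^{V(Ch\e^\theta-\theta/i)}.
\end{align*}
Take $L'=(CT+p)/a$. For $i\in\NN$ take $\theta=i(p+1)$, and choose strictly decreasing meshes $h_i\in T2^{-\NN}$ with $Ch_i\e^{\theta}\le1$. Both bounds are then at most $\e^{-Vp}$.

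Let $\sK$ be the set of paths with $\sup_tM\le L$ and $\A\le L'$ for which, for every $i$, the increments of $|w|$ on the grid of mesh $h_i$ are at most $1/i$. This set is closed and equicontinuous. Its paths take values in the compact set $\X_L\times\{u\ge0:\ell\cdot u\le L'\}$. So $\sK$ is compact.

Fix $n$. Outside an event of probability $O(\e^{-Vp})$, the path $\omega^V$ obeys the bounds on $M$ and $\A$, and the increment bounds for $i\le n$. Its interpolation of mesh $h_n$ then lies in $\sK$, since for $i>n$ its increments are at most $2^{n-i}/n\le1/i$. This interpolation is within $(1+\|\Gamma\|)/n$ of $\omega^V$.
\end{proof}

\subsection{Lower bound}

By Corollary~\ref{cor:approx}, the lower bound in Theorem~\ref{th:main}(i) reduces to the following.

\begin{lemma}\label{lem:lower}
If $\omega$ is regular and $\rho>0$, then $\liminf_V\frac1V\log\PP(\omega^V\in B_\rho(\omega))\ge-\I(\omega)$.
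\end{lemma}
\begin{proof}
Fix $\eta>0$; we may decrease $\rho$. For small $\rho\le1$ and large $V$, every $z\in\X^V$ with $|z-x(t)|\le\rho$ satisfies
\begin{equation}\label{eq:near}
V^{-1}k^{V,r}(z)\ge\e^{-\eta}\bk^r(x(t))>0\ \text{ for active }r,\qquad\sum_rV^{-1}k^{V,r}(z)\le\sum_r\bk^r(x(t))+\eta.
\end{equation}
Let $U$ be the open ball of radius $\rho/2$ around $x(0)$. Under a new measure $\mathbb Q$, let $X(0)$ have law $\mu^V(\cdot\mid U)$, let the $VW_r$ be independent Poisson processes with the deterministic intensities $V\dot w_r(t)$, and put $X=X(0)+\Gamma W$. Let $E$ be the event that $d((X,W),\omega)<\rho$ and
\[
\Big|\sum_r\int_0^T\log\frac{\bk^r(x)}{\dot w_r}\,(\dd W_r-\dd w_r)\Big|<\eta.
\]
The integrands are bounded where $\dot w_r>0$, so $\mathbb Q(E)\to1$ by the law of large numbers.

On $E$, induction over the jumps and \eqref{eq:near} show that $X$ stays in $\X^V$. Comparing the densities of the jump times and jump types under the two laws, we obtain
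\[
\PP(\omega^V\in B_\rho(\omega))\ge\mu^V(U)\,\EE_{\mathbb Q}\Big[\one_E\exp\Big(V\sum_r\int_0^T\!\log\frac{k^{V,r}(X(t-))}{V\dot w_r(t)}\,\dd W_r-\sum_r\int_0^T\!\big(k^{V,r}(X)-V\dot w_r\big)\,\dd t\Big)\Big].
\]
On $E$ the exponent is at least $-V\big(\J(\omega)+\eta(|w(T)|+2+T)\big)$, by \eqref{eq:near}. The lower bound for $\mu^V(U)$ finishes the proof, as $\eta$ was arbitrary.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
For every $\omega\in\Omega$,
\[
\lim_{\rho\downarrow0}\limsup_{V\to\infty}\frac1V\log\PP\big(\omega^V\in B_\rho(\omega)\big)\le-\I(\omega)-\eps\D(\omega).
\]
\end{lemma}
\begin{proof}
Take $\zeta$ as in \eqref{eq:Jdual}, $a\in(0,\eps)$, and $p$ so large that $\zeta_r=0$ outside $\sR_p$. Define $\tilde\zeta_r:=\zeta_r$ for $r\in\sR_p$ and $\tilde\zeta_r:=a\ell_r$ otherwise. All paths in $B_1(\omega)$ stay in one set $\X_L$.

Let $\A_\rho$ be the infimum of $\A$ over the finite paths in $B_\rho(\omega)$. Since $\omega^V$ is almost surely a finite path, on the event $\{\omega^V\in B_\rho(\omega)\}$ we have
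\[
\sum_{r\notin\sR_p}\ell_rW_r^V(T)\ge\A_\rho-\sum_{r\in\sR_p}\ell_rw_r(T)-p\rho .
\]
On the same event it follows that
\[
G^V(\tilde\zeta)\ge G(\omega,\zeta)+a\Big(\A_\rho-\sum_{r\in\sR_p}\ell_rw_r(T)\Big)-T\eta_p-o(1).
\]
Here $\eta_p$ is the bound on the tail in \eqref{eq:tails}, and $o(1)$ is deterministic and vanishes as $V\to\infty$ and then $\rho\to0$. As $\rho\to0$, the bracket tends to a limit that is at least $\D(\omega)$; this is also true if $\A(\omega)=\infty$.

We combine \eqref{eq:mart} with the upper bound for $\mu^V$ on the closed $\rho$-ball around $x(0)$. The limit in the lemma is then at most
\[
-\I_0(x(0))-G(\omega,\zeta)-a\D(\omega)+T\eta_p.
\]
Let $p\to\infty$ and $a\uparrow\eps$, and take the supremum over $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Only the upper bound remains. Let $p<\inf_{\overline E}(\I+\eps\D)$ be positive and finite; if there is no such $p$ there is nothing to prove. Take $\sK$ from Lemma~\ref{lem:tight}. By Lemma~\ref{lem:upper}, every point of $\sK$ has an open ball around it that either misses $E$, or has probability at most $\e^{-Vp}$ for large $V$. Finitely many of these balls cover a uniform neighbourhood of $\sK$. Hence the upper limit is at most $-p$.

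(ii) and (iii). If $\eps=1$, or if \eqref{eq:crit} holds, the two functionals in (i) coincide; in the second case they equal $\I$ by Lemma~\ref{lem:domain}. Their common value is then minus the limit in Lemma~\ref{lem:upper}, which is lower semicontinuous. It is at least $p$ outside the set $\sK$ of Lemma~\ref{lem:tight}, so it is good.

Conversely, suppose that the principle holds with rate $\I$. Its lower bound and Lemma~\ref{lem:upper} give $\I+\eps\D\le\I$, so $\D=0$ wherever $\I<\infty$. Now let $\omega$ be continuous with $\A(\omega)<\infty$. By Lemma~\ref{lem:II} we have $\I(\omega^\delta_h)<\infty$, and therefore $\bar\A(\omega^\delta_h)=\A(\omega^\delta_h)=\A(\omega)$. Let $\delta,h\to0$. Lower semicontinuity gives $\bar\A(\omega)\le\A(\omega)$, which is \eqref{eq:crit}.
\end{proof}

\section{Three classes of networks}\label{sec:networks}

\subsection{One heavy reactant}

\begin{proof}[Proof of Theorem~\ref{th:dich}(i)]
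Let $\A(\omega)<\infty$ and $u:=w(T)$. We delete most reactions, and supply their products at time zero instead.

Among the reactions with $\gamma^r$ supported in $\sY_n$, choose a finite set $S_n$ such that the others contribute at most $n^{-2}$ to $\ell\cdot u$. Then $\eta_n:=\sum_{r\notin S_n}\ell_ru_r\to0$. Put
\[
\sigma^\pm_n:=\sum_{r\notin S_n}u_r(\gamma^r)^\pm\one_{\sY_n},\qquad\text{so that}\quad|\sigma_n^\pm|\le\|\Gamma\|\eta_n.
\]
Let $m^*_r$ be the largest mass that $r$ consumes, or zero if it consumes nothing. By hypothesis and $|m\cdot\gamma^r|\le\|\Gamma\|$, every species produced by $r$ has mass at most $m_r^*+C'\ell_r$.

The molecules other than the heaviest contribute at most $C\eta_n$ to $m\cdot\sigma_n^-$. The heaviest molecule contributes only if $m_r^*\le n$, and then at most $nu_r$. In that case either $\gamma^r$ is supported in $\sY_n$, or $r$ produces a species of mass larger than $n$. Hence
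\[
m\cdot\sigma^-_n\le C\eta_n+\frac1n+nU_n,\qquad U_n:=\sum_ru_r\one_{\{m^*_r\le n<m^*_r+C'\ell_r\}}.
\]
Since $\sum_nU_n\le(C'+1)\,\ell\cdot u<\infty$, we have $\liminf_nnU_n=0$. So $m\cdot\sigma_n^-\to0$ along a subsequence, to which we now pass.

Insert the continuity equation into the inequality $m\cdot(c(T)\one_{\sY_n})\le M(T)$. This gives
\[
M_n:=m\cdot\big(c(0)\one_{\sY_n}+\sigma^+_n\big)\le M(0)+\|\Gamma\|\eta_n+m\cdot\sigma^-_n,
\]
so $\limsup_nM_n\le M(0)$. Define $c^n(0):=c(0)\one_{\sY_n}+\sigma_n^+$. If $\sY$ is infinite, add to it the mass $(M(0)-M_n)^+$ in the form of one species outside $\sY_n$. The finite states $(c^n(0),m\cdot c^n(0))$ converge to $x(0)$.

With the flux $w^n:=w\one_{S_n}$ we have $c^n(t)\ge c(t)\ge0$ on $\sY_n$, and $c^n$ is constant outside $\sY_n$. This defines finite paths $\omega^n\to\omega$ with $\A(\omega^n)\le\A(\omega)$. Hence $\D(\omega)=0$.
\end{proof}

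\subsection{Coagulation and fragmentation}

\begin{proof}[Proof of Theorem~\ref{th:CF}]
Take $\hat c_i=i^{-3}$, and call $|r|:=i+j$ the size of either reaction in \eqref{eq:CF}. By subcriticality and H\"older's inequality, the sum in \eqref{eq:MA} is at most
\[
C\sum_{i,j}(ij)^{\lambda+3a}c_ic_j+C\sum_nn^{\lambda+4a}c_n.
\]
So Assumption~\ref{ass:rates} holds with $\eps=(1-\lambda)/4$. The bounds on the coefficients also give
\[
C^{-1}\log|r|\le\ell_r\le1+f(|r|)+6\log|r|.
\]
By Theorem~\ref{th:main}(ii), it remains to decide whether \eqref{eq:crit} holds.

\emph{The series diverges.} Let $\A(\omega)<\infty$, and put $U_n:=\sum_{|r|\ge n}w_r(T)$. The lower bound on $\ell$ gives $\sum_nU_n/n<\infty$ and $U_n\log n\to0$. By monotonicity,
\[
\sum_{n^2\le k<(n+1)^2}\frac1{kf(k)}\le\frac3{nf(n^2)},
\]
so $\sum_n1/(nf(n^2))=\infty$. Therefore $\liminf_nU_nf(n^2)=0$.

We store all mass that is not in clusters smaller than $n$ in clusters of size $n$. The linear map
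\[
\Pi_n(c,M):=\Big(\sum_{i<n}c_ie_i+\frac1n\Big(M-\sum_{i<n}ic_i\Big)e_n,\ M\Big)
\]
sends $\X$ to finite states, and $|\Pi_nx-x|\le2M/n$. For $i<n$, let $v^i$ give flux $1/n$ to each of the reactions
\[
(i)+(ki)\to((k+1)i)\quad(1\le k<n),\qquad((k+1)n)\to(kn)+(n)\quad(1\le k<i).
\]
Let $\bar v^i$ do the same for the reversed reactions. These fluxes have norm at most $2$, use reactions of size at most $n^2$, and satisfy $\Gamma\bar v^i=-\Gamma v^i=(e_i-\frac ine_n,0)$.

If $|r|<n$, then $\Pi_n\Gamma e_r=\Gamma e_r$. If $|r|\ge n$, then $\Pi_n\Gamma e_r=\Gamma z^r$, where
\[
z^r:=\sum_{i<n}\big((\gamma^r_i)^+\bar v^i+(\gamma^r_i)^-v^i\big),\qquad|z^r|\le6.
\]
Hence
\[
\omega^n:=\Big(\Pi_nx,\ \sum_{|r|<n}w_re_r+\sum_{|r|\ge n}w_rz^r\Big)
\]
is a finite path. We have $\omega^n\to\omega$ and $\A(\omega^n)\le\A(\omega)+6U_n(1+f(n^2)+12\log n)$. Thus $\D(\omega)=0$.

\emph{The series converges.} Summing over $\sqrt n\le k\le n$ shows that $f(n)/\log n\to\infty$. For $j\ge4$, let $n_j:=2^{2^j}$, and let $q_j$ be the largest power of two not exceeding $f(n_j)\wedge4^j$. Then $q_j$ divides $q_{j+1}$, and $q_{j+1}<n_j$. Summing the series over $n_{j-1}<k\le n_j$ gives $\sum_j2^j/f(n_j)<\infty$, and hence $\sum_j2^j/q_j<\infty$.

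Let \emph{block $j$} consist of the reactions
\[
(n_{j+1}+q)+(n_j)\to(n_{j+1}+n_j+q)\to(n_{j+1}+q-q_j)+(n_j+q_j),\qquad q=q_j,2q_j,\dots,q_{j+1}.
\]
Give the reactions in the blocks rate constant $1$, and every other reaction rate constant $\e^{-f(|r|)}$. These coefficients are subcritical with $\lambda=0$, and they obey the required lower bound.

Let $u$ give flux $1/q_{j+1}$ to each reaction in block $j$. That block has total flux $2/q_j$ and weights $\ell_r\le C2^j$, so $\ell\cdot u<\infty$. Its net effect on the concentration is $E_j-E_{j+1}$, where $E_j:=(e_{n_j+q_j}-e_{n_j})/q_j$. Hence $\Gamma u=(E_4,0)$, and
\[
w(t)=tu,\qquad c(t)=\frac T{q_4}e_{n_4}+tE_4,\qquad M=\frac{Tn_4}{q_4}+T
\]
defines a continuous path $\omega$ with $\A(\omega)<\infty$.

Let $\varphi=q/2$ at the sizes $n_{j+1}+q$ and $n_{j+1}+n_j+q$, for $j\ge4$ and $0\le q\le q_{j+1}$. These sizes are distinct; put $\varphi=0$ elsewhere. Every reaction in a block conserves $\varphi$, except that the fragmentations in block $4$ lower it by $q_4/2$. For the reactions outside the blocks, $\varphi_i\le f(i)/2$ gives $\varphi\cdot\gamma^r\le f(|r|)\le\ell_r$. Finally $\varphi_i=o(i)$.

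So $(\varphi,\theta)$ is a price system with $N=1$ for every $\theta>0$, and its deficit along $\omega$ is $T/2-\theta T$. Proposition~\ref{prop:dual} gives $\D(\omega)\ge T/2$.
\end{proof}

\subsection{A network without a large-deviation principle}

The idea is that a single pair of heavy molecules always reacts in step, while a crowd of them does not. The cost of a hidden reaction cycle then depends on how many such molecules fit into the volume.

\begin{proof}[Proof of Theorem~\ref{th:dich}(ii)]
Fix an integer $\Lambda\ge3$. In this proof, constants $C$ do not depend on $\Lambda$.

\emph{The network.} There are \emph{carriers} $\mathsf P_{i,q}$ of mass $3^i$, for $i\ge0$ and $q\in\{0,1,2\}$. For each even $j\ge0$ there are \emph{tokens} $\mathsf A_j,\mathsf A^*_j,\mathsf B_{j,1},\dots,\mathsf B_{j,\nu_j}$, all of mass $\nu_j:=\Lambda^{2^j}$. The reactions, each with rate constant one, are
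\begin{align*}
&(0)\quad\mathsf P_{i,q}+\mathsf P_{i-1,0}\to\mathsf P_{i,q-1}+\mathsf P_{i-1,2}\quad(i\ge1,\ q=1,2),
&&(1)\quad2\mathsf A_j\to2\mathsf B_{j,l},\\
&(2)\quad2\mathsf B_{j,l}\to\mathsf A_j+\mathsf A_j^*,
&&(3)\quad\mathsf A_j^*+\mathsf P_{j,0}\to\mathsf A_j+\mathsf P_{j,2}.
\end{align*}
They conserve mass. We use the Poisson initial data of Lemma~\ref{lem:poisson}, which applies since $\sum_ym_y^{-2}\le C$.

On $\X_L$, the total rate $\sum\bk^r$ of type (0) at level $i$ is at most $6L^29^{-i}$. The total rate of each of the types (1)--(3) at level $j$ is at most $L^2/\nu_j$. So \eqref{eq:MA} holds with $\hat c=m^{-3}$ and $\eps=1/6$. Moreover, the total propensity on $\X_{28}$ is at most $CV$.

Give $\mathsf P_{i,q}$ the charge $\varphi=q2^{i-1}$, and give tokens no charge. Reaction (3) raises the charge by $2^j$, and all other reactions conserve it. Since $\varphi/m\to0$, the function $\Phi:=\varphi\cdot(c(T)-c(0))$ is continuous in the path $x$. Thus
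\[
E:=\{\Phi\ge9/8,\ M(0)\le27\}\quad\text{is closed},\qquad O:=\{\Phi>1,\ M(0)<28\}\supset E\quad\text{is open}.
\]
Any large-deviation principle would give $\limsup_V\frac1V\log\PP(E)\le\liminf_V\frac1V\log\PP(O)$. We show that, as $j\to\infty$ through even values,
\begin{align}
\frac1V\log\PP(E)&\ge-\tfrac92\log\Lambda-C-o(1)&&\text{for }V=\nu_j,\label{eq:few}\\
\frac1V\log\PP(O)&\le-5\log\Lambda+C&&\text{for }V=\nu_j^2.\label{eq:many}
\end{align}
For large $\Lambda$ this is a contradiction.

\emph{Proof of \eqref{eq:few}.} Start with two molecules $\mathsf A_j$, with $\lceil2V4^{-i}\rceil$ molecules of each $\mathsf P_{i,q}$ for $i\le j$, and with nothing else. For large $j$ this state has $M\le27$. By the Poisson formula and $n!\le n^n$, its probability is at least $\e^{-CV}$.

A \emph{round} consists of reactions (1), (2) and (3) at level $j$, with any $l$, followed by a cascade. In the cascade, for $i=j,\dots,1$ in turn, we perform $2^{j-i}$ times reaction (0) at level $i$ with $q=2$ and then with $q=1$. A round turns $2^j$ molecules $\mathsf P_{0,0}$ into $\mathsf P_{0,2}$, and restores all other numbers. During a round, no number changes by more than $2^j$.

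We perform $Q:=\lceil\frac98V2^{-j}\rceil$ rounds, so that $E$ occurs. For large $j$ this takes $n\le3V$ reactions, and there are always at least $\frac12V4^{-i}$ molecules of each $\mathsf P_{i,q}$ with $i\le j$. The propensities of the successive steps, divided by $V$, are at least:
\begin{itemize}
\item $V^{-1}$ for (1), after summing over the $\nu_j=V$ choices of $l$;
\item $V^{-2}$ for (2);
\item $\frac124^{-j}V^{-1}$ for (3);
\item $16^{-i}$ for (0) at level $i$.
\end{itemize}
Their product over one round is at least $V^{-4}\e^{-C2^j}=\exp(-2^j(4\log\Lambda+C))$. Given the initial state, the probability that exactly these $Q$ rounds take place in $[0,T]$ is therefore at least
\[
\e^{-CVT}\,\frac{(VT)^n}{n!}\,\exp\big(-Q2^j(4\log\Lambda+C)\big).
\]
Since $(VT)^n/n!\ge\e^{-CV}$ and $Q2^j/V\to9/8$, this proves \eqref{eq:few}.

\emph{Proof of \eqref{eq:many}.} Let $V=\nu_J^2$ with $J$ large, so that $\nu_{J+2}=V^2>28V$. On $\{M\le28\}$ only tokens of levels $j\le J$ are present, and these have $\nu_j^2\le V$. The number $k_j$ of tokens of level $j$ is conserved, and $\sum_j\nu_jk_j\le28V$.

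At level $j$, let $n_0$ count the molecules $\mathsf A_j$ and $\mathsf A^*_j$ together, and let $n_l$ count the molecules $\mathsf B_{j,l}$. Put
\[
H_j:=\Big(\frac{n_0!\,n_1!\cdots n_{\nu_j}!}{k_j!}\Big)^{1/2}\in\big[(\nu_j+1)^{-k_j/2},1\big],\qquad H:=\prod_jH_j\in[\e^{-28V},1].
\]
We apply \eqref{eq:mart} with the following tilt, a variant of the usual transformation by the square root of an invariant measure. For reactions (1) and (2) at level $j$, let $\e^{\zeta_r}$ be $\nu_j^2$ times the factor by which the reaction multiplies $H$. For (3) let $\e^{\zeta_r}=\nu_j$, and for (0) let $\zeta_r=0$. Reactions (0) and (3) do not change $H$.

The tilted propensities of types (1), (2) and (3) at level $j$ add up to at most, respectively,
\begin{align*}
\frac{\nu_j^2}V\sum_{l\ge1}\sqrt{n_0(n_0-1)(n_l+1)(n_l+2)}&\le\frac{\nu_j^2}V\,k_j(k_j+2\nu_j),\\
\frac{\nu_j^2}V\sum_{l\ge1}\sqrt{n_l(n_l-1)(n_0+1)(n_0+2)}&\le\frac{\nu_j^2}V\,k_j(k_j+2),
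\end{align*}
and $28\nu_jk_j$. By $\nu_j^2\le V$ and $\sum_j\nu_jk_j\le28V$, the sum of all tilted propensities is at most $CV$.

Let $N^1_j,N^2_j,N^3_j$ count the reactions (1), (2), (3) at level $j$. The factors involving $H$ telescope, so \eqref{eq:mart} gives
\[
\EE\Big[\one_{\{M^V(0)\le28\}}\prod_j\nu_j^{2N^1_j+2N^2_j+N^3_j}\Big]\le\e^{CV}.
\]
The numbers of tokens stay non-negative, so $N^2_j\ge N^3_j-k_j$ and $N^1_j\ge N^2_j-k_j$. The logarithm of the product is therefore at least
\[
\sum_j(5N^3_j-6k_j)\log\nu_j\ge5\log\Lambda\sum_j2^jN_j^3-CV=5V\Phi\log\Lambda-CV.
\]
Markov's inequality yields \eqref{eq:many}.
\end{proof}

\appendix
\section{Poisson initial conditions}\label{app}

The continuity below is that of the free energy at the critical activity, familiar from the Becker--D\"oring equations \cite{BCP86}.

\begin{lemma}\label{lem:poisson}
Suppose that $\sum_ym_y^{-q}<\infty$ for some $q>0$. Let the $VC^V_y(0)$ be independent Poisson variables with means $V\e^{-m_y}$. Then Assumption~\ref{ass:init} holds with
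\[
\I_0(c,M)=\sum_ys(c_y\mid\e^{-m_y})+M-m\cdot c=M+\sum_y\big(c_y\log c_y-c_y+\e^{-m_y}\big).
\]
\end{lemma}
\begin{proof}
On $\X_L$ we have $c_y<1$ when $m_y>L$, and then $|c_y\log c_y|\le qc_y\log m_y+m_y^{-q}$. So the last series converges uniformly on $\X_L$, and $\I_0$ is finite and continuous.

For a finite state $x$, Stirling's formula gives $\PP(VC^V(0)=\lfloor Vc\rfloor)=\e^{-V\I_0(x)+o(V)}$. Finite states are dense and $\I_0$ is continuous, so the lower bound follows.

For $\theta<1$ and finitely supported $\zeta$,
\[
\frac1V\log\EE\,\e^{V(\zeta\cdot C^V(0)+\theta M^V(0))}=\sum_y\e^{-m_y}\big(\e^{\zeta_y+\theta m_y}-1\big)<\infty.
\]
With $\zeta=0$ and $\theta=1/2$ this gives exponential tightness. Now apply Chernoff's bound on small balls around $x$, and optimise over $\zeta$ supported in $\sY_n$. The resulting local upper bound has rate
\[
\sum_{y\in\sY_n}s(c_y\mid\e^{-m_y})+\theta\Big(M-\sum_{y\in\sY_n}m_yc_y\Big)-\sum_{y\notin\sY_n}\e^{-m_y}\big(\e^{\theta m_y}-1\big).
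\]
This tends to $\I_0(x)$ as $n\to\infty$ and then $\theta\uparrow1$. The upper bound for closed sets follows from exponential tightness by the usual covering argument.
\end{proof}

\end{document}
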